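\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{$\Z_7$-connectivity of signed graphs\\ without small separating cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An unbalanced connected signed graph is $\Z_7$-connected if every mapping from its vertex set to $\Z_7$ is the boundary of a nowhere-zero mapping from its edge set to $\Z_7$. Jaeger, Linial, Payan and Tarsi showed that $3$-edge-connected ordinary graphs are $A$-connected for all abelian groups $A$ of order at least $6$. Brewer Castano, McDonald and Nurse extended this to $2$-unbalanced signed graphs for every such group except $\Z_7$, which they could handle only when there are no two disjoint unbalanced circuits. We prove that a $3$-edge-connected $2$-unbalanced signed graph is $\Z_7$-connected whenever no edge-cut of size at most $4$ separates two unbalanced circuits. This settles the missing case for cyclically $5$-edge-connected signed graphs of arbitrary degrees. The group $\Z_7$ cannot be replaced by $\Z_5$. The problem for all $3$-edge-connected signed graphs remains open.
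\end{abstract}

\section{Introduction}

All graphs are finite, and loops and parallel edges are allowed. Definitions are collected in Section~\ref{se:notation}.

Seymour \cite{Seymour} proved that every bridgeless graph has a nowhere-zero $6$-flow, and Bouchet \cite{Bouchet} conjectured the same bound for flow-admissible signed graphs. The general bound was recently lowered from $11$ \cite{DLLLZZ} to $9$ \cite{HLLZ} and then to $8$ \cite{EH}, and Nurse \cite{Nurse} proved the conjecture for cyclically $5$-edge-connected cubic graphs.

Group connectivity is the nonhomogeneous form of the flow problem, in which the net outflow at each vertex is prescribed. It was introduced by Jaeger {\it et al.}~\cite{JLPT}, who proved that $3$-edge-connected graphs are $A$-connected for $|A|\ge 6$. Li {\it et al.}~\cite{LLMZ} carried the notion over to signed graphs, and proved that $4$-edge-connected $2$-unbalanced signed graphs are $A$-connected for $|A|=4$ and $|A|\ge6$. For edge-connectivity $3$, the best result we know is the following.

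\begin{theorem}[Brewer Castano, McDonald and Nurse \cite{BMN}]\label{BMN}
Every $3$-edge-connected $2$-unbalanced signed graph is $A$-connected for every abelian group $A$ with $|A|\ge6$ and $|A|\ne7$.
\end{theorem}

Those authors also treat $\Z_7$ when there are no two disjoint unbalanced circuits, by means of duality in the projective plane. They expect a positive answer to the following problem, which they regard as well out of reach of their methods.

\begin{problem}[\cite{BMN}]\label{prob}
Is every $3$-edge-connected $2$-unbalanced signed graph $\Z_7$-connected?
\end{problem}

Our main result allows any number of disjoint unbalanced circuits, provided that no two of them are separated by a small cut.

\begin{theorem}\label{main}
Let $(G,\sigma)$ be a $3$-edge-connected $2$-unbalanced signed graph. If no edge-cut of size at most $4$ separates two unbalanced circuits, then $(G,\sigma)$ is $\Z_7$-connected. Moreover, every $\beta:V(G)\to\Z_7$ is the boundary of at least $7^{|V(G)|/4}$ nowhere-zero mappings.
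\end{theorem}

This is not a complete solution of Problem~\ref{prob}, since we have not been able to remove the hypothesis on small cuts. A graph is {\it cyclically $5$-edge-connected} if no edge-cut of size at most $4$ has a circuit on each side. For such graphs the hypothesis holds under every signature, and so the exception in Theorem~\ref{BMN} disappears.

\begin{corollary}\label{cor}
Let $(G,\sigma)$ be a $3$-edge-connected $2$-unbalanced signed graph. If $G$ is cyclically $5$-edge-connected, then $(G,\sigma)$ is $A$-connected for every abelian group $A$ with $|A|\ge6$.
\end{corollary}

Our approach resembles the method used by Li, Li, Luo and Zhang \cite{LLLZ} for triangularly connected signed graphs. They build a $\Z_3$-flow by controlling two edges at a time, and they use the absence of certain small cuts to convert it into an integer flow. We build a $\Z_3$-valued mapping in the same way, and control it on a spanning tree. We then convert it into an integer mapping that is close to a chosen half-integral mapping, rather than close to zero. Outside the tree the target value is essentially $7/2$. Every residue class modulo $3$ has a member of $\{1,\dots,6\}$ on each side of $7/2$, so these edges need no control.

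Several ingredients are borrowed. Treating a spanning tree and its complement by different means goes back to \cite{Seymour,JLPT}, and signed versions appear in \cite{DeVos,BMN}. Matching theory was used to lift $\Z_3$-flows in \cite{XZ,DLLLZZ} and $\Z_6$-flows in \cite{Nurse,EH}. In particular, we follow Echeverr\'ia and Henderschedt \cite{EH} in applying Tutte's factor theorem by finding weight $6$ around each odd component and absorbing a bounded loss by parity.

Section~\ref{se:notation} fixes the notation and Section~\ref{se:lemmas} contains the lemmas. We discuss the hypotheses of Theorem~\ref{main} in Section~\ref{se:sharp} and prove the theorem in Section~\ref{se:proof}.

\section{Notations and Terminology}\label{se:notation}

For disjoint vertex sets $X,Y$ of a graph $G$, let $\delta_G(X,Y)$ be the set of edges between $X$ and $Y$. Put $\delta_G(X)=\delta_G(X,V(G)\setminus X)$, and let $E[X]$ be the edge set of the induced subgraph $G[X]$. For a function $w$ and a subset $F$ of its domain, $w(F)=\sum_{x\in F}w(x)$.

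A {\it signed graph} $(G,\sigma)$ has a sign $\sigma(e)\in\{1,-1\}$ on each edge. A circuit is {\it unbalanced} if it has an odd number of negative edges, and a signed graph is {\it unbalanced} if it has such a circuit. The cut $\delta_G(X)$ {\it separates two unbalanced circuits} if $G[X]$ and $G-X$ are both unbalanced.

Each edge $e$ consists of two half-edges $h,\hat h$, and we write $e_h=e$. The set of half-edges at $v$ is $H_G(v)$. An {\it orientation} gives each half-edge a value $\tau(h)\in\{1,-1\}$ so that $\tau(h)\tau(\hat h)=-\sigma(e_h)$. The {\it boundary} of a mapping $f$ from $E(G)$ to an abelian group is
\[
\partial f(v)=\sum_{h\in H_G(v)}\tau(h)f(e_h).
\]
A {\it switch} at $v$ negates $\tau$ on $H_G(v)$ and changes $\sigma$ accordingly. A signed graph is {\it $2$-unbalanced} if it has at least two negative edges after every sequence of switches.

\begin{definition}[\cite{LLMZ}]
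Let $A$ be an abelian group. An unbalanced connected signed graph $(G,\sigma)$ is \emph{$A$-connected} if for every $\beta:V(G)\to A$ with $\beta(V(G))\in 2A$ there is a mapping $f:E(G)\to A\setminus\{0\}$ with $\partial f=\beta$.
\end{definition}

For $A=\Z_7$ there is no restriction on $\beta$. A switch at $v$ only negates $\partial f(v)$, and reversing an edge while negating its value leaves $\partial f$ unchanged. Hence we may switch and reorient freely when studying $\Z_7$-connectivity.

\section{Lemmas}\label{se:lemmas}

We first construct the spanning tree, and then put Tutte's factor theorem into the form that we need.

\begin{lemma}[Tutte \cite{Tutte63}]\label{peripheral}
The cycle space of a simple $3$-connected graph $G$ is generated by the induced circuits $C$ for which $G-V(C)$ is connected.
\end{lemma}

The next reduction is standard; compare \cite[Section 3]{BMN}.

\begin{lemma}\label{cubic}
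Every $3$-edge-connected $2$-unbalanced signed graph $G$ with at least two vertices is obtained from a simple $3$-connected cubic unbalanced signed graph by contracting a forest of positive edges.
\end{lemma}
\begin{proof}
Let $v$ have degree at least $4$. By Fleischner's splitting lemma \cite{Fleischner}, two half-edges at $v$ can be moved to a new vertex $v'$ so that the graph stays $2$-edge-connected. (If $v$ has a loop, move one half of the loop and one half of a non-loop edge.) Add a positive edge $vv'$. A cut separating $v$ from $v'$ now has at least three edges, and every other cut is a cut of the previous graph.

Repeating this gives a $3$-edge-connected cubic graph, which is unbalanced because $G$ is. It has at least four vertices, since two vertices joined by three edges do not form a $2$-unbalanced signed graph. Therefore it is simple and $3$-connected.
\end{proof}

The following lemma is essentially the inductive step in the decompositions of \cite{Seymour,JLPT}. We prove the exact form that we use.

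\begin{lemma}\label{path}
Let $G$ be a simple $3$-connected cubic graph, and let $R\subsetneq V(G)$ be such that $|R|\ge2$ and $G[R]$ is connected. Put $U=V(G)\setminus R$. Then $G[R]$ contains a path $P$, possibly a single vertex, such that

(1) $G[R]-V(P)$ is nonempty and connected, and contains a neighbor of each vertex of $P$;

(2) exactly two edges join $P$ to $U$, one at each end of $P$ (both at the same vertex if $|V(P)|=1$).
\end{lemma}
\begin{proof}
A vertex of $R$ with two neighbors in $U$ has degree $1$ in $G[R]$ and can serve as $P$. So assume that there is no such vertex, and call a vertex of $R$ {\it outer} if it has a neighbor in $U$.

There is a vertex $x\in R$ such that some path of $G[R]-x$ joins two distinct outer vertices. Indeed, if $G[R]$ has a bridge, then each side of it has at least two outer vertices, and we take $x$ on one side and the path on the other. If $G[R]$ has no bridge, then it has no cut-vertex and has at least three outer vertices, so any $x$ will do.

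Choose such a path $P$ so that the component $D$ of $G[R]-V(P)$ containing $x$ is as large as possible. Let $Q=R\setminus V(D)$, and let $W$ be the set of vertices of $P$ with a neighbor in $D$. Then $G[Q]$ is connected and $W\ne\emptyset$. As $G$ is cubic, every edge of $G[Q]$ at a vertex of $W$ lies on $P$.

Let $a\in W$. By the choice of $P$, no component of $G[Q]-a$ has two outer vertices. If $a$ is an end of $P$, then $G[Q]-a$ is connected. If $a$ is an internal vertex of $P$, then $a$ is not outer and $G[Q]-a$ has at most two components. It follows that the ends of $P$ are the only outer vertices in $Q$, and that every internal vertex of $P$ in $W$ separates these ends in $G[Q]$.

Suppose that $G[Q]-W$ has a component $Y$. By the last paragraph, $Y$ meets $P$ in a single subpath. On each side of this subpath exactly one edge leaves $Y$, namely an edge of $P$ going to $W$ or the edge from an end of $P$ to $U$. No other edge leaves $Y$, so $G$ has a $2$-edge-cut, a contradiction. Thus $Q=W=V(P)$, and (1) and (2) follow.
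\end{proof}

\begin{lemma}\label{tree}
Every $3$-edge-connected $2$-unbalanced signed graph $G$ has a spanning tree $T$ with the following property. For all $\gamma:V(G)\to\Z_3$ and $\rho:E(T)\to\Z_3$ there is a mapping $\psi:E(G)\to\Z_3$ such that $\partial\psi=\gamma$ and $\psi(e)\ne\rho(e)$ for each $e\in E(T)$.
\end{lemma}
\begin{proof}
If $G$ has one vertex, a negative loop produces any boundary.

Suppose next that $G$ is simple, cubic and $3$-connected. In this case we only assume that $G$ is unbalanced. By Lemma~\ref{peripheral}, there is an induced unbalanced circuit $C$ such that $G-V(C)$ is connected. Starting with $R=V(G)\setminus V(C)$, apply Lemma~\ref{path} repeatedly to remove paths $P_1,\dots,P_{s-1}$, until a single vertex $P_s$ remains. Let $T$ be the spanning subgraph formed by the edges outside $C,P_1,\dots,P_s$. Each edge of $T$ joins two different members of this sequence, and each vertex other than $P_s$ has exactly one edge to a later member. So $T$ is a spanning tree.

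We treat $P_s,P_{s-1},\dots,P_1,C$ in this order. First give one of the three edges at $P_s$ any permitted value. When $P_i$ is reached, exactly two edges $e,e'$ leaving $P_i$ have no value, one at each end. Each choice of $\psi(e)$ extends uniquely to $E(P_i)\cup\{e'\}$ so that $\partial\psi=\gamma$ on $V(P_i)$, and different choices give different values of $\psi(e')$. Thus one of the three choices has $\psi(e)\ne\rho(e)$ and $\psi(e')\ne\rho(e')$. Finally, the incidence matrix of the unbalanced circuit $C$ has determinant $\pm2$. So $\psi$ extends to $E(C)$ with $\partial\psi=\gamma$ on $V(C)$.

In general, let $G^*$ be the cubic graph given by Lemma~\ref{cubic}, and let $T^*$ be the tree just constructed in $G^*$. The edges of $T^*$ that belong to $G$ contain a spanning tree $T$ of $G$. For each $v\in V(G)$, prescribe the boundary $\gamma(v)$ at one vertex of the tree that is contracted to $v$, and $0$ at its other vertices. Extend $\rho$ arbitrarily to $T^*$. The contracted edges are positive, so a solution on $G^*$ restricts to a solution on $G$.
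\end{proof}

The property of $T$ in Lemma~\ref{tree} is preserved by switching and reorienting.

\begin{lemma}[Tutte \cite{Tutte52}]\label{factor}
Let $M$ be a graph and let $d:V(M)\to\Z$. For disjoint $S,S'\subseteq V(M)$, let $q$ be the number of components of $M-(S\cup S')$ whose vertex set $C$ has $d(C)+|\delta_M(C,S')|$ odd, and put
\[
\eta(S,S')=d(S)+\sum_{v\in S'}\bigl(\deg_{M-S}(v)-d(v)\bigr)-q .
\]
Then $\eta(S,S')\equiv d(V(M))\pmod 2$. Moreover, $M$ has a spanning subgraph with degree function $d$ if and only if $\eta(S,S')\ge0$ for all such $S,S'$.
\end{lemma}

Negative values of $d$ cause no difficulty, because $d(v)<0$ gives $\eta(\{v\},\emptyset)<0$.

For an unsigned graph $K$ and $y:E(K)\to\Z$, let $y[v]$ be the sum of $y$ over the edges at $v$, with loops counted twice. From now on we identify a component with its vertex set.

\begin{lemma}\label{round}
Let $K$ be a graph, and let $l,u,z:E(K)\to\Z$ and $b:V(K)\to\Z$. Suppose that $l\le u$, that $l\equiv u\pmod3$, that $b(V(K))$ is even, and that
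\[
l[v]\equiv b(v)\pmod 3\quad\mbox{and}\quad z[v]=2b(v)\qquad\mbox{for each }v\in V(K).
\]
Put $w^-=z-2l$ and $w^+=2u-z$. Then one of the following holds.

(1) There is a mapping $y:E(K)\to\Z$ with $l\le y\le u$, $y\equiv l\pmod3$, and $y[v]=b(v)$ for each $v$.

(2) There are disjoint sets $S^-,S^+\subseteq V(K)$ such that
\begin{equation}\label{barrier}
2w^-(E[S^-])+2w^+(E[S^+])+\sum_C\bigl(\omega(C)-6\,o(C)\bigr)\le-12 .
\end{equation}
Here $C$ runs over the components of $K-(S^-\cup S^+)$,
\[
\omega(C)=w^-(\delta_K(C,S^-))+w^+(\delta_K(C,S^+)),
\]
and $o(C)\in\{0,1\}$ is the parity of $b(C)-l(\delta_K(C,S^-))-u(\delta_K(C,S^+))$.
\end{lemma}
\begin{proof}
Form $M$ by replacing each edge $g$ of $K$ with $(u(g)-l(g))/3$ copies, and let $d(v)=(b(v)-l[v])/3$. If $M$ has a spanning subgraph with degree function $d$ that uses $j(g)$ copies of $g$, then $y=l+3j$ satisfies (1).

Suppose that there is no such subgraph. Since $3d(V(K))=b(V(K))-2l(E(K))$ is even, Lemma~\ref{factor} gives sets with $\eta(S^-,S^+)\le-2$. We have $6d(v)=w^-[v]$ and $6(\deg_M(v)-d(v))=w^+[v]$, and $g$ has $(w^-(g)+w^+(g))/6$ copies. So the edges between $S^-$ and $S^+$ contribute nothing to $\eta$, and
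\[
6\eta(S^-,S^+)=2w^-(E[S^-])+2w^+(E[S^+])+\sum_C\omega(C)-6q .
\]
For a component $C$,
\[
3\bigl(d(C)+|\delta_M(C,S^+)|\bigr)=b(C)-2l(E[C])-l(\delta_K(C))+(u-l)(\delta_K(C,S^+)),
\]
which has the parity of $o(C)$. We apply the lemma only when $l<u$ on every edge, in which case $M$ and $K$ have the same components after deleting $S^-\cup S^+$. Hence $q=\sum_Co(C)$ and (2) holds. (If some edges have $l=u$, the components in (2) are to be taken after deleting those edges; the proof is the same.)
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{se:sharp}

The condition on separating cuts is a limitation of our proof. The other hypotheses, and the order of the group, cannot be weakened.

\begin{proposition}
The first conclusion of Theorem~\ref{main} fails under each of the following changes:

(1) ``$2$-unbalanced'' is replaced by ``unbalanced'';

(2) ``$3$-edge-connected'' is replaced by ``$2$-edge-connected'';

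(3) $\Z_7$ is replaced by $\Z_5$.
\end{proposition}
\begin{proof}
(1) If $e$ is the only negative edge, then $\sum_v\partial f(v)=\pm2f(e)$. So $\partial f=0$ forces $f(e)=0$.

(2) Take a signed graph that satisfies the hypotheses and has a positive edge, and replace this edge by a directed path of seven positive edges. No small cut separating two unbalanced circuits is created. If $\beta=1$ on the internal vertices of the path, then any $f$ with $\partial f=\beta$ takes all seven values on the path.

(3) Bouchet's $2$-unbalanced signature of the Petersen graph \cite{Bouchet} has no nowhere-zero $\Z_5$-flow \cite[Section 4]{BMN}, and the Petersen graph is cyclically $5$-edge-connected.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se:proof}

Write $V=V(G)$ and $E=E(G)$, fix $\beta:V\to\Z_7$, and let $T$ be the tree given by Lemma~\ref{tree}. After switching, we may assume that all edges of $T$ are positive. Let $N$ be the set of negative edges and let $k=|N|$. Then $k\ge2$. Orient each edge of $N$ so that both of its half-edges have $\tau=1$.

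\medskip\noindent
{\bf (I)} {\em There are $b:V\to\Z$ and $t,z:E\to\Z$ with the following properties, where $c(e)=2\lceil|t(e)|/2\rceil$:

(a) $b\equiv\beta\pmod7$ and $b(V)$ is even;

(b) $t$ vanishes outside $N$, $|t(e)|\le3$ for each $e$, and $c(E)\le8$;

(c) $\partial z=2b$, and $z(e)=7+t(e)$ for each $e\notin E(T)$.}

\medskip\noindent
{\bf Proof of (I).} Take any integer lift $b$ of $\beta$, and add $7$ at one vertex if necessary, so that (a) holds. Adding a multiple of $14$ at one vertex, we may assume that $b(V)=7k+s$ with $|s|\le7$. Then $s\equiv k\pmod2$, so $k\ge3$ if $|s|=7$.

If $s=0$, let $t=0$. For $|s|=1,\dots,7$, write $|s|$ respectively as
\[
1,\quad 2,\quad 3,\quad 2+2,\quad 2+3,\quad 3+3,\quad 2+2+3 .
\]
Assign the summands, each with the sign of $s$, to distinct edges of $N$, and let $t=0$ elsewhere. Then (b) holds and $t(N)=s$.

Put $z=7+t$ outside $T$. These edges contribute $2z(N)=2b(V)$ to the sum of all boundary values. Since $T$ is a spanning tree of positive edges, $z$ extends to an integer mapping on $E$ with $\partial z=2b$. \hfill$\Box$

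\medskip\noindent
{\bf (II)} {\em There are $l,u:E\to\Z$ with $l<u$, $l\equiv u\pmod3$ and $\partial l\equiv b\pmod3$ such that, for each edge $e$,

(a) none of $l(e),\,l(e)+3,\,\dots,\,u(e)$ is divisible by $7$;

(b) $z(e)-2l(e)\ge1-|t(e)|$ and $2u(e)-z(e)\ge1-|t(e)|$.}

\medskip\noindent
{\bf Proof of (II).} Let $z_0=z-t$ and
\[
I(e)=\{y\in\Z:\ |2y-z_0(e)|\le6\}.
\]
This set consists of six or seven consecutive integers, so it contains at most one multiple of $7$. If $e\notin E(T)$, then $I(e)=\{1,\dots,6\}$ contains none. For $e\in E(T)$, let $\rho(e)$ be the residue modulo $3$ of the multiple of $7$ in $I(e)$ if there is one, and let $\rho(e)$ be arbitrary otherwise.

By Lemma~\ref{tree}, there is a mapping $\psi:E\to\Z_3$ with $\partial\psi\equiv b\pmod3$ that differs from $\rho$ on every edge of $T$. Let $l(e)$ and $u(e)$ be the least and the greatest member of $I(e)$ in the residue class $\psi(e)$. Then $\partial l\equiv b\pmod 3$ and (a) holds. Since neither $l(e)-3$ nor $u(e)+3$ belongs to $I(e)$, we have $2l(e)<z_0(e)<2u(e)$. This gives $l<u$ and (b). \hfill$\Box$

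\medskip
We now define an unsigned graph $K$ with $V\subseteq V(K)$. Each negative edge of $G$ is kept, together with its values of $l,u,z,t$ and $c$. Each positive edge $e$, with $\tau=1$ at its end $x$ and $\tau=-1$ at its end $x'$, is subdivided by a new vertex $v_e$ with $b(v_e)=0$. The triple $(l,u,z)$ is set to
\[
(l(e),u(e),z(e))\ \mbox{ on } xv_e,\qquad (-u(e),-l(e),-z(e))\ \mbox{ on } x'v_e,
\]
and $t=c=0$ on both edges.

By (I) and (II), $K$ satisfies the hypotheses of Lemma~\ref{round}, with $l<u$ on every edge and $c(E(K))\le8$. Both weights $w^{\pm}(g)$ of an edge $g$ of $K$ are at least $1-|t(g)|$. Since $|t(g)|\le3$, we have $c(g)\ge|t(g)|$ and $c(g)\ge2(|t(g)|-1)$. Hence
\begin{equation}\label{weights}
w^\pm(g)+c(g)\ge1,\qquad 2w^\pm(g)+c(g)\ge0,\qquad w^\pm(g)+c(g)\ge|w^\pm(g)| .
\end{equation}

Suppose that alternative (2) of Lemma~\ref{round} holds, with sets $S^-$ and $S^+$. For a component $C$ of $K-(S^-\cup S^+)$, put
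\[
\Omega(C)=\omega(C)+c(\delta_K(C)).
\]

\medskip\noindent
{\bf (III)} {\em $\Omega(C)$ is even and $\Omega(C)\ge|\delta_K(C)|$.}

\medskip\noindent
{\bf Proof of (III).} The inequality follows from the first part of (\ref{weights}). Each value of $c$ is even and $w^\pm\equiv z\pmod 2$. So, modulo $2$,
\[
\Omega(C)\equiv z(\delta_K(C))=2b(C)-2z(E[C])\equiv0 . \eqno\Box
\]

\medskip\noindent
{\bf (IV)} {\em If $o(C)=1$ and $K[C]$ is bipartite, then $\Omega(C)\ge6$.}

\medskip\noindent
{\bf Proof of (IV).} Let $y=u$ on $\delta_K(C,S^+)$ and $y=l$ on all other edges. For $v\in C$ put $r(v)=b(v)-y[v]$. Each $r(v)$ is divisible by $3$, and $r(C)$ is odd because $o(C)=1$.

Let $\varepsilon:C\to\{1,-1\}$ be a proper $2$-coloring of $K[C]$. Then $\sum_{v\in C}\varepsilon(v)r(v)$ is an odd multiple of $3$. On the other hand,
\[
2\sum_{v\in C}\varepsilon(v)r(v)=\sum_{v\in C}\varepsilon(v)\,(z-2y)[v].
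\]
On the right, the edges inside $C$ cancel. An edge $g$ from $C$ to $S^-$ contributes $\pm w^-(g)$, and an edge $g$ from $C$ to $S^+$ contributes $\pm w^+(g)$. So the absolute values of these weights add up to at least $6$. The third part of (\ref{weights}) now gives $\Omega(C)\ge6$. \hfill$\Box$

\medskip\noindent
{\bf (V)} {\em At most one component $C$ has $\Omega(C)<6\,o(C)$, and such a component has $\Omega(C)\ge4$.}

\medskip\noindent
{\bf Proof of (V).} Let $C$ be such a component and let $X=C\cap V$. By (III) and (IV), $o(C)=1$, $|\delta_K(C)|\le4$, and $K[C]$ contains an odd circuit. Exactly the positive edges of $G$ were subdivided, so this circuit corresponds to an unbalanced circuit of $G[X]$.

Suppose that $X=V$. Since $b(V(K))$ is even and $o(C)=1$, we have $C\ne V(K)$. Every vertex outside $C$ is a vertex $v_e$ with both of its edges in $\delta_K(C)$. Together these two edges contribute $2(u(e)-l(e))\ge6$ to $\omega(C)$. Thus $\Omega(C)\ge6$, a contradiction.

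So $X\ne V$. Each edge of $\delta_G(X)$ gives its own edge of $\delta_K(C)$, and therefore
\[
3\le|\delta_G(X)|\le|\delta_K(C)|\le4 .
\]
By (III), $\Omega(C)\ge4$. A second component of this kind would give an unbalanced circuit in $G-X$. Then $\delta_G(X)$ would separate two unbalanced circuits, contrary to the hypothesis. \hfill$\Box$

\medskip\noindent
{\bf The final step.} The edge sets $E[S^-]$, $E[S^+]$ and $\delta_K(C)$, over all components $C$, are pairwise disjoint. By the second part of (\ref{weights}) and by (V), the left side of (\ref{barrier}) is at least
\[
-c(E(K))+\sum_C\bigl(\Omega(C)-6\,o(C)\bigr)\ \ge\ -8-2\ >\ -12,
\]
a contradiction.

Hence alternative (1) of Lemma~\ref{round} holds, with some mapping $y$. Put $f(e)=y(e)$ for each negative edge $e$, and $f(e)=y(xv_e)=-y(x'v_e)$ for each positive edge $e$. Then $\partial f=b$, and by (II)(a) no value of $f$ is divisible by $7$. Reducing $f$ modulo $7$ gives a nowhere-zero mapping with boundary $\beta$. So $(G,\sigma)$ is $\Z_7$-connected.

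It remains to count. Let $n=|V|$ and $m=|E|$, so that $m\ge3n/2$. We have just seen that $\partial$ maps $\Z_7^E$ onto $\Z_7^V$, so the solutions of $\partial f=\beta$ form an affine space of dimension $m-n$. On this space $\prod_{e}f(e)$ is a polynomial of degree at most $m$ that does not vanish everywhere. By the Alon--F\"uredi theorem \cite{AF}, a polynomial of degree at most $D$ that does not vanish everywhere on $\Z_7^r$ is nonzero at no fewer than $7^{r-D/6}$ points. Thus there are at least $7^{5m/6-n}\ge7^{n/4}$ nowhere-zero solutions. \hfill$\Box$

\begin{thebibliography}{99}
\small
\bibitem{AF} N. Alon and Z. F\"uredi, Covering the cube by affine hyperplanes, {\it European J. Combin.} 14 (1993) 79--83.
\bibitem{Bouchet} A. Bouchet, Nowhere-zero integral flows on a bidirected graph, {\it J. Combin. Theory Ser. B} 34 (1983) 279--292.
\bibitem{BMN} A. Brewer Castano, J. McDonald and K. Nurse, Group connectivity of 3-edge-connected signed graphs, arXiv:2306.04151.
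\bibitem{DeVos} M. DeVos, Flows on bidirected graphs, arXiv:1310.8406.
\bibitem{DLLLZZ} M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang and Z. Zhang, Flows on flow-admissible signed graphs, {\it J. Combin. Theory Ser. B} 149 (2021) 198--221.
\bibitem{EH} H. Echeverr\'ia and O. Henderschedt, Every flow-admissible signed graph has a nowhere-zero 8-flow, arXiv:2612.06685.
\bibitem{Fleischner} H. Fleischner, Eine gemeinsame Basis f\"ur die Theorie der Eulerschen Graphen und den Satz von Petersen, {\it Monatsh. Math.} 81 (1976) 267--278.
\bibitem{HLLZ} M. Han, J. Li, R. Luo and X. Zhou, Nowhere-zero 9-flows of signed graphs, arXiv:2611.27023.
\bibitem{JLPT} F. Jaeger, N. Linial, C. Payan and M. Tarsi, Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties, {\it J. Combin. Theory Ser. B} 56 (1992) 165--182.
\bibitem{LLMZ} J. Li, R. Luo, H. Ma and C.-Q. Zhang, Flow-contractible configurations and group connectivity of signed graphs, {\it Discrete Math.} 341 (2018) 3227--3236.
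\bibitem{LLLZ} L. Li, C. Li, R. Luo and C.-Q. Zhang, Integer flows on triangularly connected signed graphs, arXiv preprint, October 2023.
\bibitem{Nurse} K. Nurse, Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs, arXiv:2601.05692.
\bibitem{Seymour} P. D. Seymour, Nowhere-zero 6-flows, {\it J. Combin. Theory Ser. B} 30 (1981) 130--135.
\bibitem{Tutte52} W. T. Tutte, The factors of graphs, {\it Canad. J. Math.} 4 (1952) 314--328.
\bibitem{Tutte63} W. T. Tutte, How to draw a graph, {\it Proc. London Math. Soc.} 13 (1963) 743--767.
\bibitem{XZ} R. Xu and C.-Q. Zhang, On flows in bidirected graphs, {\it Discrete Math.} 299 (2005) 335--343.
\end{thebibliography}

\end{document}
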